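# The hysteresis of the $q$-neighbor Ising model oscillates for every $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions for finitely many $q$ have indicated that the $q$-neighbor Ising model has a discontinuous phase transition for $q\ge4$, with a hysteresis that widens at even $q$ and narrows at odd $q$. We prove both statements for all $q\ge4$ and determine the number and stability of the steady states. We also derive the behavior at large $q$. The width of the hysteresis diverges as $\sqrt{2q/\pi}-(9q/4)^{1/3}$. The oscillation never stops, but it becomes strongly asymmetric: the width rises by about $\sqrt{2/(\pi q)}$ on reaching an even $q$ and falls by only about $(12q^2)^{-1/3}$ on reaching an odd one.

## I. Introduction

A discontinuous transition in a mean-field system is bracketed by two spinodals, between which ordered and disordered states are both stable. One would expect their distance to depend regularly on the number of interacting neighbors. Jędrzejewski, Chmiel and Sznajd-Weron [1] found otherwise for a Metropolis dynamics in which a spin consults $q$ randomly drawn spins. Their simulations and numerical solutions gave a continuous transition for $q=3$ and a discontinuous one for larger $q$. The transition temperature grew linearly, whereas the hysteresis oscillated with the parity of $q$.

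Park and Noh [2] traced the discontinuity to a coupling to two heat baths. Ref. [3] showed that for even $q$ it is controlled by the rate of energy-conserving flips, and noted that the non-monotonic hysteresis lacked an explanation. Both works evaluate Landau coefficients for individual $q$. Explicit solutions for $q=3,4,5$ are given in [4], and a recent account [5] still refers to [1] for the oscillation. To our knowledge, neither the order of the transition nor the oscillation has been established for general $q$. Extrapolation is unsafe here because, as we will see, the leading terms in the narrowing cancel exactly.

In this paper we settle both questions and obtain the large-$q$ laws. We borrow two tools. One is Descartes' rule of signs, a standard way of counting fixed points (see, e.g., [6]). The other is to draw $q+1$ neighbors and discard one. This is degree elevation of Bernstein polynomials, and it is related to the known equivalence of majority rules with $2k-1$ and $2k$ samples [7]. We use no simulations, and every number below comes from evaluating an explicit expression.

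## II. The model

We consider $N$ spins $S_i=\pm1$ on a complete graph. In one update, a random spin $S_i$ and $q$ random neighbors are drawn. The spin flips with probability $\min[1,e^{-th}]$, where $h=S_i\sum_jS_j$ and
$$t=2/T .$$
As in [1], we take $N\to\infty$. The magnetization $m=\tanh\theta$ then has velocity $2(\gamma^+-\gamma^-)$, where $\gamma^\pm$ are the probabilities of an upward and a downward flip. By symmetry we take $\theta\ge0$, and we use the rescaled force $F_q=2(\gamma^+-\gamma^-)\cosh^{q+1}\theta$.

Suppose that the $q+1$ drawn spins sum to $h+1>0$. The updated spin is down with probability $(q-h)/(2q+2)$, and then it certainly flips. Otherwise it flips with probability $e^{-th}$. A zero sum contributes no force. Pairing opposite sums, we obtain
$$F_q(\theta,T)=\sum_h p_q(h)\,[r_q(h)-e^{-th}]\sinh[(h+1)\theta],\tag{1}$$
where $0\le h\le q$, $h\equiv q \pmod 2$, and
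$$p_q(h)=2^{1-q}\binom{q}{(q+h)/2},\qquad r_q(h)=\frac{q-h}{q+h+2}=\frac{p_q(h+2)}{p_q(h)} .$$

Let $X$ be the absolute value of a sum of $q$ unbiased spins. Put $\mu=\mu_q=\mathbb EX$, $\rho(t)=\mathbb Ee^{-tX}$ and $\epsilon=q \bmod 2$. The sequence $\mu_q$ is nondecreasing, with $\mu_{2k-1}=\mu_{2k}=2k\binom{2k}{k}4^{-k}$. In particular $\mu_q>2$ for $q\ge7$. Wallis' inequality gives $\mu_q<0.8\sqrt q$ for even $q$.

The slope of the force at $\theta=0$ equals $-2$ when $t=0$. By Eq. (1) it is therefore
$$A_q=\mathbb E[(X+1)(1-e^{-tX})]-2=\mu-1-\rho+\rho' .\tag{2}$$
We write $K_q=dA_q/dt=\mathbb E[X(X+1)e^{-tX}]$. The sum for $\rho'\cosh t-q\rho\sinh t$ telescopes, because $(q-h)p_q(h)=(q+h+2)p_q(h+2)$. This gives
$$\rho'=q\rho\tanh t-\mu/\cosh^\epsilon t .\tag{3}$$
Differentiating twice at $t=0$ yields $\mathbb EX^3=(2q-\epsilon)\mu$.

## III. Results

For $q\ge3$ we will see that the ordered steady states form a curve $T=\mathcal T_q(\theta)$. The spinodals are $T_1(q)=\mathcal T_q(0)$ and $T_2(q)=\max\mathcal T_q$. The width of the hysteresis is $\Delta T=T_2-T_1$.

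**Theorem 1.** *There is no ordered state for $q\le2$, and the transition is continuous for $q=3$. For every $q\ge4$ it is discontinuous: $\mathcal T_q$ increases strictly from $T_1$ to $T_2>T_1$ and then decreases strictly to zero. The increasing branch is unstable and the decreasing branch is stable.*

**Theorem 2.** *For every even $q\ge4$,*
$$\Delta T(q-1)<\Delta T(q)\quad\text{and}\quad\Delta T(q+1)<\Delta T(q).$$

**Theorem 3.** *There are constants $\kappa_1,\kappa_2$, independent of the parity of $q$, such that*
$$T_1=q-\sqrt{\frac{2q}{\pi}}+1-\frac4\pi+\Big[\kappa_1-\frac{(-1)^q}{\sqrt{8\pi}}\Big]q^{-1/2}+O(q^{-1}),$$
$$T_2=q-(9q/4)^{1/3}+\kappa_2q^{-1/3}+O(q^{-1}).$$
*Consequently,*
$$\Delta T(q+1)-\Delta T(q)=\epsilon\sqrt{\frac{2}{\pi q}}-(12q^2)^{-1/3}+O(q^{-1}).$$

Theorems 1 and 2 are proved in Secs. A–F, and Theorem 3 in Sec. G.

### A. Steady states

We will repeatedly use the following fact.

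**Sign rule.** Let $g\not\equiv0$ be nonnegative up to some point and nonpositive beyond it. If $\sum p_q(h)(h+1)g(h)\le0$, then $\sum p_q(h)g(h)\sinh[(h+1)\theta]<0$ for all $\theta>0$. The same holds with all signs reversed.

To see this, subtract from the strictly increasing function $\sinh[(h+1)\theta]/(h+1)$ its value at the point where $g$ changes sign.

The function $F_q/\sinh\theta$ increases strictly with $t$ and is negative at $t=0$. At $t=\infty$ only the coefficient with $h=0$ can be negative, and $A_q=\mu-1-\mathbb P(X=0)>0$ for $q\ge3$. By the sign rule the force is then positive.

Hence for $q\ge3$ there is a continuous curve $\mathcal T_q$ such that, for $\theta>0$, the force has the sign of $\mathcal T_q(\theta)-T$. Its increasing parts are unstable and its decreasing parts are stable. The state $m=0$ is stable above $T_1$ and unstable below it. The last coefficient in Eq. (1) is negative, so $\mathcal T_q\to0$ as $\theta\to\infty$.

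The coefficient $r_q(h)-e^{-th}$ has the sign of
$$th-2\,\mathrm{artanh}\frac{h+1}{q+1},\tag{4}$$
which is concave in $h$. The coefficients thus change sign at most twice. As a Laurent polynomial in $e^\theta$, the force has at most five sign changes. Since it is odd in $\theta$, Descartes' rule allows at most two zeros with $\theta>0$.

So $\mathcal T_q$ takes no value three times. Either it decreases strictly, or it increases strictly to a single maximum and then decreases strictly. For $q=3$ there are only two coefficients, hence at most one positive zero, and $\Delta T(3)=0$. For $q\le2$ all coefficients are negative. Theorem 1 now reduces to showing that $\Delta T(q)>0$ for $q\ge4$.

### B. Bounds on the spinodals and small $q$

For $q\ge5$ and $\xi\ge0$ we have $2\xi-1<(q-1)\xi^3/3$. Taking $\xi=(h+1)/(q+1)$ shows that (4) is negative for every $h$ when $T\ge q-1$. Thus
$$T_2(q)<q-1\qquad(q\ge5).\tag{5}$$

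Next we show that
$$T_1(q)>q-0.8\sqrt q-0.75>2q/3\qquad(q\ge10\text{ even}).\tag{6}$$
Set $T=q-0.8\sqrt q-0.75$ and $\xi=t\sqrt q<1$. The variance of $X$ is at least $0.36q$, and its third central moment is $\mu(2\mu^2-q)\le0.224q^{3/2}$. Applying $e^{-v}\ge1-v+v^2/2-v^3/6$ to $v=t(X-\mu)$ gives
$$\rho\ge e^{-0.8\xi}(1+0.18\xi^2-0.038\xi^3)\ge(1+0.8\xi+0.15\xi^2)^{-1}.$$
The last step uses $e^{0.8\xi}\le1+0.8\xi+0.32\xi^2+0.106\xi^3$. Moreover,
$$q\tanh t\ge qt-qt^3/3=2+0.8\xi+0.75t-t\xi^2/3 .$$
By Eqs. (2) and (3), $A_q=(q\tanh t-1)\rho-1$. This is therefore positive if $\xi^2/3+0.15qt<0.75$. The left side decreases with $q$ and is below $0.742$ at $q=10$, which proves (6).

For small $q$ put $z=e^{-t}$, $y=z^2$ and $v=4\sinh^2\theta$. Up to positive factors, Eq. (1) becomes
$$\begin{aligned}
P_4={}&(1-12y-5y^2)+(1-4y-5y^2)v-y^2v^2,\\
P_5={}&(7-10z-10z^3-3z^5)+(1-5z^3-4z^5)v-z^5v^2,\\
P_6={}&(18-45y-30y^2-7y^3)+(11-15y-30y^2-14y^3)v\\&+(1-6y^2-7y^3)v^2-y^3v^3,\\
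P_7={}&(38-35z-42z^3-21z^5-4z^7)+(11-21z^3-28z^5-10z^7)v\\&+(1-7z^5-6z^7)v^2-z^7v^3 .
\end{aligned}$$
Two evaluations of each polynomial give the bounds we need.

| $q$ | Bound on $T_1$ | Bound on $T_2$ | $\Delta T$ |
|---|---|---|---|
| 4 | $P_4(0)<0$ at $y=0.09$, so $T_1<1.67$ | $P_4(9)>0$ at $y=0.14$, so $T_2>2.03$ | $>0.36$ |
| 5 | $P_5(0)>0$ at $z=0.53$, so $T_1>3.15$ | $P_5<0$ for all $v\ge0$ at $z=0.54$, so $T_2<3.25$ | $<0.10$ |
| 6 | $P_6(0)<0$ at $y=0.325$, so $T_1<3.56$ | $P_6(3)>0$ at $y=0.35$, so $T_2>3.81$ | $>0.25$ |
| 7 | $P_7(0)>0$ at $z=0.659$, so $T_1>4.79$ | $P_7<0$ for all $v\ge0$ at $z=0.67$, so $T_2<5$ | $<0.21$ |

The two negative polynomials are $P_5\approx-0.112+0.029v-0.046v^2$ and $P_7\approx-1.16+0.30v-0.31v^2-0.06v^3$. The coefficient of $v$ in $P_5$ is positive for $z\le0.54$, so $\Delta T(5)>0$. Theorems 1 and 2 therefore hold for $q\le6$.

Finally, $A_8\propto117-168y-140y^2-56y^3-9y^4$ is positive at $y=0.46$, so
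$$T_1(8)>5.15.\tag{7}$$

### C. Discarding a neighbor

From now on let
$$Q=q+1,\qquad x=h/Q,\qquad\tau=qt/Q .$$
Drawing $q$ neighbors is the same as drawing $Q$ and discarding one at random. If the $Q$ neighbors give $h<0$, the spin still flips with certainty. For $h\ge1$ it flips with probability
$$w(h)=e^{-\tau h}\phi,\qquad\phi=e^{-tx}(\cosh t+x\sinh t).$$
For a tie, which requires even $Q$, it flips with probability $w(0)=(1+e^{-t})/2$. The derivation of Eq. (1) now gives
$$F_q\cosh\theta=\sum_hp_Q(h)\,[r_Q(h)-w(h)]\sinh[(h+1)\theta].\tag{8}$$
Consecutive models can thus be compared term by term.

The function $\phi$ decreases from $\cosh t$ to $1$ on $0\le x\le1$, and
$$\phi-1=(1-x^2)\int_0^te^{-vx}\sinh v\,dv .$$
It follows that
$$\frac{2(\phi-1)}t-\frac{xt\sinh t}{3}\le\partial_t\phi\le(\phi-1)\coth\frac t2 .\tag{9}$$
The right inequality uses $e^{-vx}\ge e^{-tx}$. The left one uses $\sinh v\le(v/t)\sinh t$ and $e^{-vx}\le e^{-tx}+x(t-v)$.

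Below, the model with $Q$ neighbors is taken at a temperature $T'=2/t'$, and $\omega(h)=p_Q(h)(h+1)e^{-\tau h}$.

### D. The transition for odd $q$

Let $q\ge7$ be odd. Let $s=\mu/Q$ be the probability of a tie among $Q$ unbiased spins, and put $a=t'-\tau$. With $\sum'$ denoting a sum over even $h\ge2$, Eqs. (2) and (8) give
$$A_Q(T')-A_q(T)={\sum}'\omega\,(\phi-e^{-ah})-s(1-e^{-t}),\tag{10}$$
$${\sum}'\omega\,e^{-ah}=\mu-1-s-A_Q(T').\tag{11}$$

Choose $T'=T_1(Q)$ and $T=qT'/Q$, so that $a=0$, and put $Y=Q-1/s>1$. Since $\phi\le\cosh t$,
$$-A_q(T)\le s(1-e^{-t})\big[\tfrac12(e^t-1)(Y-1)-1\big].$$
We have $T>Q-1.25\sqrt Q>Y$. For $Q=8$ this follows from (7). For $Q\ge10$ it follows from (6), because $0.45\sqrt Q+0.8/\sqrt Q+0.75/Q$ is increasing and exceeds $1.75$ at $Q=10$. Hence $e^t<e^{2/Y}<(Y+1)/(Y-1)$, so $A_q(T)>0$. That is,
$$T_1(q)/q>T_1(Q)/Q.\tag{12}$$
Together with (6) and the table, this gives $T_1(q)>2q/3$ for all odd $q\ge7$.

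We now evaluate the cubic term of the force at $T=T_1(q)$. By Eq. (1),
$$\partial_\theta^3F_q|_{\theta=0}=\mathbb E(X-1)^3-(\rho-3\rho'+3\rho''-\rho'''),$$
where $\mathbb E(X-1)^3=(2q+2)\mu-3q-1$. With $u=\tanh t$ and $\nu=\mu/\cosh t$, Eq. (3) gives $\rho'=qu\rho-\nu$ and
$$\begin{aligned}\rho''&=q[1+(q-1)u^2]\rho-(q-1)u\nu,\\
\rho'''&=qu[3q-2+(q-1)(q-2)u^2]\rho-[2q-1+(q-1)(q-2)u^2]\nu .\end{aligned}$$
The condition $A_q=0$ reads $(qu-1)\rho=1-\mu+\nu$. Substituting it, we find
$$\partial_\theta^3F_q|_{\theta=0}=(q-1)u\Big\{[3-(q-2)u]\,|\rho'|-\mu\tanh\frac t2\Big\}.\tag{13}$$

Since $qt<3$, the square bracket exceeds $2t$. Since $X\ge1$ and $\rho+|\rho'|=\mu-1$, we have $|\rho'|\ge(\mu-1)/2>\mu/4$. So (13) is positive, and $\Delta T(q)>0$.

### E. The hysteresis widens from odd to even $q$

Keep $q\ge7$ odd. Put $\delta=T_1(Q)-T_1(q)$ and $T'=T+\delta$, where $T_1(q)\le T\le q$. By (12), $\delta<T/q$, so $a\ge0$.

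Let $Z(T)$ denote the difference (10), which vanishes at $T_1(q)$. We show that $dZ/dT>0$ at every zero of $Z$, so that $Z\ge0$ on the whole interval. Since $2\,dZ/dT=t^2K_q-t'^2K_Q$, we must compare
$$K_Q={\sum}'\omega he^{-ah},\qquad K_q=se^{-t}+{\sum}'\omega\Big(\frac qQh\phi-\partial_t\phi\Big).$$

At a zero of $Z$, Eq. (10) and $\phi\ge1\ge e^{-ah}$ imply
$${\sum}'\omega h\phi\ge K_Q+2s(1-e^{-t}).$$
Using $1-e^{-ah}\ge ahe^{-ah}$, they also imply
$$0\le{\sum}'\omega(\phi-1)\le s(1-e^{-t})-aK_Q .\tag{14}$$
By (9) and (14), $\sum'\omega\,\partial_t\phi\le s(1+e^{-t})-2aK_Q/t$. As $t'/t=q/Q+a/t$, we obtain
$$K_q-\frac{t'^2}{t^2}K_Q\ge\frac q{Q^2}\Big\{K_Q-\mu\Big[\frac Qq-2(1-e^{-t})\Big]\Big\}+K_Q\frac at\Big(\frac2Q-\frac at\Big).\tag{15}$$

Since $A_Q(T')\le0$ and $\mu>2$, Eq. (11) gives $K_Q\ge2(\mu-1-s)>\mu(1-2/Q)$. Since $t\ge2/q$, the square bracket in (15) is at most $1+1/q-4/(q+2)<1-2/Q$. The first term of (15) is thus positive. The second is nonnegative, because (14) gives $a/t\le s/K_Q<2/Q$. This proves $Z\ge0$.

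Now take $T=T_2(q)$, as (5) allows. By Eq. (8), $F_Q(\theta,T')-F_q(\theta,T)\cosh\theta$ has coefficients $w(h)-e^{-t'h}$. These are negative for the tie $h=0$ and nonnegative otherwise. Since $Z\ge0$, the sign rule makes the difference positive for all $\theta>0$.

The maximum of $\mathcal T_q$ lies at some $\theta>0$ by Sec. D. There $F_q=0$, so $F_Q>0$. Hence $T_2(Q)>T_2(q)+\delta$, which means
$$\Delta T(q+1)>\Delta T(q)>0 .$$
This completes the proof of Theorem 1 and of the first inequality in Theorem 2.

### F. The hysteresis narrows from even to odd $q$

Let $q\ge8$ be even and put $\lambda=1-1/q$. By (6) and (7), $t<3.2/q\le0.4$ whenever $T\ge T_1(q)$. We first compare the slopes of the two forces at $\theta=0$ and then apply the sign rule.

*Step 1: matching the slopes.* For $T\ge T_1(q)$, define $T'$ by $A_Q(T')=A_q(T)$, and put $\alpha=1-t'/\tau$. Let $\langle\cdot\rangle$ be the average over odd $h$ with weight $\omega$. The matching condition reads $\langle e^{\alpha\tau h}\rangle=\langle\phi\rangle$, so $0<\alpha<1$. Moreover,
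$$\frac{dt'}{dt}=\frac{K_q}{K_Q}=\frac qQ\,\frac{\langle h\phi\rangle-(t/\tau)\langle\partial_t\phi\rangle}{\langle he^{\alpha\tau h}\rangle}.$$

Chebyshev's sum inequality gives $\langle h\phi\rangle\le\langle h\rangle\langle\phi\rangle\le\langle he^{\alpha\tau h}\rangle$. Put $C=\cosh t$ and $b=t\sinh t/(3q)$. From (9) and $\langle\phi-1\rangle\ge\alpha\tau\langle h\rangle$ we get $(t/\tau)\langle\partial_t\phi\rangle\ge(2\alpha-b)\langle h\rangle$. Since $1\le\langle\phi\rangle\le C$,
$$\frac{dT'}{dT}\le\frac Qq\,\frac{1+b-2\alpha/C}{(1-\alpha)^2}\le\frac{Q/q}{1-(C-1)^2-bC^2}.$$
The second inequality comes from maximizing a quadratic in $1/(1-\alpha)$. In our range of $t$,
$$(C-1)^2+bC^2\le0.26t^4+0.41t^2/q<q^{-2},$$
so $dT'/dT\le1/\lambda$. Integrating from $T_1(q)$ to $T_2(q)$ gives
$$A_Q\big(T_1(Q)+\Delta T(q)/\lambda\big)\le A_q\big(T_2(q)\big).$$

The function $A_Q$ is convex in the temperature above $T_1(Q)$. Indeed, its second derivative is $4T^{-4}\mathbb E[X(X+1)(T-X)e^{-tX}]$, with $X$ now built from $Q$ spins. The weight $X(X+1)e^{-tX}$ is $X^2$ times a decreasing function. The weighted mean of $X$ is therefore at most
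$$\mathbb EX^3/Q<2\mu_Q<1.6\sqrt{Q+1}<5Q/8<T_1(Q).$$
The last inequality holds because $\alpha>0$ gives $T_1(Q)>QT_1(q)/q$. As $A_Q$ vanishes at $T_1(Q)$, convexity yields
$$A_Q\big(T_1(Q)+\Delta T(q)\big)\le\lambda A_q\big(T_2(q)\big).\tag{16}$$

*Step 2: a single change of sign.* Now fix $T=T_2(q)$ and $T'=T_1(Q)+\Delta T(q)$. The coefficients of $F_Q-\lambda F_q\cosh\theta$ are
$$g(h)=e^{-\tau h}V(h)-e^{-t'h},\qquad V=R/q+\lambda\phi,\qquad R=r_Q(h)e^{\tau h}.$$
Treat $h\in(0,Q]$ as a continuous variable. We claim that $V-hV'>1$.

With $n=q+2$, $H=h+1$ and $\Theta=2/\tau<n$, differentiation gives
$$R''=\frac{\tau^2e^{\tau h}}{n+H}\Big[n\Big(1-\frac{\Theta}{n+H}\Big)^2-H\Big].\tag{17}$$
We have $\Theta\ge(n+4)(1-2/\sqrt n)$. For $q=8$ this follows from $\Theta>5.6$. For $q\ge10$, (6) gives $\Theta>n-0.8\sqrt n-2.1$, which suffices because $1.2\sqrt n+8/\sqrt n>6.1$.

The bracket in (17) is thus at most $4-H$ for $H\le4$. It is nonpositive for $H\ge4$, since $(n+H)(1-\sqrt{H/n})$ decreases with $H$. Therefore
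$$R-hR'=R(0)-\int_0^hvR''(v)\,dv\ge1-\frac{2+4.5\,\tau^2e^{3\tau}}{q+3}.$$

The function $\phi$ is concave in $h$, because $te^t\le2\sinh t$ for $t\le0.4$. Hence $\phi-h\,\partial_h\phi\ge\cosh t\ge1+t^2/2$. By (5), $2<t^2(q-1)^2/2$. Combining these bounds, we find
$$q(V-hV'-1)\ge\frac{t^2}{q+3}\big[2(q-1)-4.5e^{3\tau}\big]>0,$$
since $\tau<3.2/9$ gives $4.5e^{3\tau}<13.1$. This proves the claim.

It follows that $hV'/V<1-1/V\le\ln V$, so $h^{-1}\ln V$ decreases strictly. Now $g$ has the sign of $h^{-1}\ln V-(\tau-t')$, so it changes sign at most once, from plus to minus. By (16) and the sign rule,
$$F_Q(\theta,T')<\lambda F_q(\theta,T_2(q))\cosh\theta\le0\qquad(\theta>0).$$
Hence $T_2(Q)<T'$, which means $\Delta T(q+1)<\Delta T(q)$. This completes the proof of Theorem 2.

### G. Large $q$

At the lower spinodal $t=O(1/q)$, by (6) and (12). Writing $M_k=\mathbb EX^k$ and expanding Eq. (2), we get
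$$T_1=q+\mu-\frac{M_3+q}{T_1}+\frac{2(M_4+M_3)}{3T_1^2}-\frac{M_5}{3T_1^3}+O(q^{-1}).$$
Equation (3) gives $M_3=(2q-\epsilon)\mu$, $M_4=3q^2-2q$ and $M_5=8q^2\mu\,[1+O(1/q)]$. Iterating from $T_1=q+O(\sqrt q)$ yields
$$T_1=q-\mu+1-2\mu^2/q+\epsilon\mu/q+\kappa q^{-1/2}+O(q^{-1}),$$
with a constant $\kappa$ that does not depend on parity. By Stirling's formula,
$$\mu=\sqrt{2q/\pi}\,\big[1-(-1)^q/(4q)+O(q^{-2})\big],$$
and the expansion of $T_1$ follows.

For the upper spinodal put $\eta=q^{-1/3}$, $\theta=\eta\xi$ with $1\le\xi\le2$, and $W=q/T$ close to $1$. By Hoeffding's inequality, the neighbors have a nonpositive sum with probability $O(e^{-c/\eta})$ for some $c>0$. Since $e^{t|h|}$ is bounded, up to errors of this order we have
$$2\gamma^+=1-m,\qquad2\gamma^-=(1+m)(\cosh t-m\sinh t)^q .$$
Equating these two expressions gives
$$1=-\frac q{2\theta}\ln(\cosh t-m\sinh t)=W-\eta^2\Big(\frac{W\xi^2}3+\frac{W^2}\xi\Big)+O(\eta^4).$$

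The right side is analytic in $(\eta^2,\xi,W)$, and its $W$-derivative is close to $1$. So, up to an exponentially small error, $\mathcal T_q/q$ is an analytic function of $(\eta^2,\xi)$, with
$$\mathcal T_q/q=1-\eta^2(\xi^2/3+1/\xi)+O(\eta^4).$$

The function $\xi^2/3+1/\xi$ has a nondegenerate minimum at $\xi=(3/2)^{1/3}$, where it equals $(9/4)^{1/3}$. Thus $\mathcal T_q$ has a local maximum inside the window, and by Theorem 1 it is the global one. By the implicit function theorem, the maximum of the analytic approximation is itself analytic in $\eta^2$. This gives the expansion of $T_2$. Subtracting the expansions at $q+1$ and $q$ completes the proof of Theorem 3.

## IV. Conclusions

We have shown that the discontinuous transition and the oscillating hysteresis observed in [1] persist for every $q\ge4$ in the infinite system. No further ordered phases appear at any $q$. The transition temperature $T^*$ of [1] lies between the spinodals, so $T^*/q\to1$, with a negative correction to $T^*=q$ that grows without bound.

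The proof also locates the source of the oscillation. Compared with the model that discards one neighbor, a model with an even number of neighbors accepts ties with probability $1$ instead of $(1+e^{-t})/2$. Ties matter most near $m=0$, so they depress $T_1$, while their effect on $T_2$ is exponentially small in $q^{1/3}$.

In a step from even to odd $q$, this parity effect exactly cancels the growth of $\sqrt{2q/\pi}$ at order $q^{-1/2}$. The narrowing then survives because of the $q^{1/3}$ term in the upper spinodal. Whether the oscillation also persists for all $q$ at a finite link temperature [2], or for the other flip rates of [3], is not decided by our argument.
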